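\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Sharp growth thresholds in the problems of\\ Collingwood and Baernstein}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be meromorphic on the unit disc. Collingwood and Baernstein asked whether, at almost every boundary point where $f$ has no nontangential limit, the values omitted in a Stolz angle $S$ must form a set of zero area, or even of zero logarithmic capacity. Ivrii recently gave a counterexample. We show that both assertions are nevertheless true at almost every point where the spherical area of the image of $S\cap\{|z|<r\}$, counted with multiplicity, does not grow too slowly, and we find the thresholds. Omitting a set of positive area forces this quantity to be $o(\log\log\frac1{1-r})$, and omitting a set of positive capacity forces it to be $o\big((\log\frac1{1-r})^{1/2}\big)$. Both estimates are best possible, even for holomorphic functions.
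\end{abstract}

\section{Introduction}

\footnotetext{2020 \textit{Mathematics Subject Classification} 30D40, 30D35, 31A15.
\par\noindent\textit{Keywords:} Plessner's theorem, omitted values, logarithmic capacity, area integral.}
We write $\D$ for the unit disc, $\T$ for its boundary, $D(w,r)$ for the open disc of centre $w$ and radius $r$, and $\lambda_1,\lambda_2$ for length and area. A Stolz angle at $\zeta\in\T$ is an open triangle, symmetric about the line through $0$ and $\zeta$, with one vertex at $\zeta$ and the other two in $\D$. Capacity always means logarithmic capacity. Our starting point is the following dichotomy (see \cite{Ple}, or Chapter VI of \cite{GM}).

\bigskip
\noindent\textbf{Theorem A (Plessner)} \textit{If $f$ is meromorphic on $\D$, then at almost every $\zeta\in\T$ either\newline
(i) $f$ has a finite nontangential limit, or\newline
(ii) $f(S)$ is dense in the Riemann sphere for each Stolz angle $S$ at $\zeta$.}
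\bigskip

Density is a weak conclusion by the standards of value distribution theory. By the theorem of Nevanlinna and Frostman \cite{Nev}, a meromorphic function on $\D$ either has bounded characteristic, and hence nontangential limits almost everywhere, or omits only a set of zero capacity. Collingwood asked whether, in (ii), the set $\C\setminus f(S)$ can be asserted to have zero area, and Baernstein asked whether it can be asserted to have zero capacity (Problems 5.20 and 5.57 in \cite{HL}; the first dates from 1967). Motivated by these questions, Gardiner and Manolaki \cite{GaMa} showed that in (ii) the image of $S$ covers almost every circle with infinite total length, counting multiplicities. The questions themselves were answered in the negative in \cite{Iv}, by means of a random lacunary series.

\bigskip
\noindent\textbf{Theorem B (Ivrii)} \textit{There is a holomorphic function $f$ on $\D$ such that, at almost every $\zeta\in\T$, condition (ii) of Theorem A holds, yet the values taken infinitely often in any Stolz angle at $\zeta$ form a set of zero area.}
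\bigskip

It is also shown in \cite{Iv} that, for any holomorphic $f$, the latter set has Hausdorff dimension $2$ at almost every point satisfying (ii). There remains the question of when the conclusions proposed by Collingwood and Baernstein do hold. The theorem of Nevanlinna and Frostman suggests that the answer should involve a local form of the characteristic. We put $f^{\#}=|f'|/(1+|f|^2)$ and
\[
A_S(t)=\int_{S\cap\{|z|<1-e^{-t}\}}(f^{\#})^2\,d\lambda_2\qquad(t>0).
\]
For holomorphic $f$, Spencer \cite{Spe} proved that $A_S(t)\to\infty$ at almost every point where there is no nontangential limit. Thus, by Theorem B, unboundedness of $A_S$ is not enough. At the other extreme, Montel's theorem gives $A_S(t)=O(t)$ as soon as $f$ omits three values in a wider Stolz angle. We are not aware of any earlier growth condition in the intermediate range that yields either conclusion. Both thresholds turn out to lie in this range.

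\begin{theorem}\label{cap}
Let $f$ be meromorphic on $\D$. At almost every $\zeta\in\T$, either\newline
(i) for each Stolz angle $S$ at $\zeta$,
\[
\int_1^\infty\Big(\frac{A_S(t)}{t}\Big)^2dt<\infty,\quad\text{and in particular}\quad A_S(t)=o(\sqrt t\,),
\]
or (ii) $\C\setminus f(S)$ has zero capacity for each Stolz angle $S$ at $\zeta$.
\end{theorem}

\begin{theorem}\label{area}
Let $f$ be meromorphic on $\D$. At almost every $\zeta\in\T$, either\newline
(i) for each Stolz angle $S$ at $\zeta$,
\[
\int_2^\infty\frac{A_S(t)}{t\log^2t}\,dt<\infty,\quad\text{and in particular}\quad A_S(t)=o(\log t),
\]
or (ii) $\C\setminus f(S)$ has zero area for each Stolz angle $S$ at $\zeta$.
\end{theorem}

Thus growth in a single Stolz angle, however wide, and along a single sequence of radii, controls the omitted values in every Stolz angle, however narrow. Since $S$ may be arbitrarily small, (ii) means that all values outside a set of zero capacity (or area) are taken infinitely often in each $S$. The next result shows that the thresholds are correct.

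\begin{theorem}\label{sharp}
(a) Let $t_{k+1}\geq2t_k>0$ for $k\geq1$. There is a holomorphic function $f$ on $\D$ such that, for almost every $\zeta\in\T$ and each Stolz angle $S$ at $\zeta$,
\[
\liminf_{k\to\infty}\frac{k^2A_S(t_k)}{\sqrt{t_k}}>0,
\]
and the values taken only finitely often in $S$ form a set of positive capacity.\newline
(b) Let $\psi$ be positive and increasing, with $\int_2^\infty\psi(t)(t\log^2t)^{-1}dt<\infty$. There is a holomorphic function $f$ on $\D$ such that, for almost every $\zeta\in\T$ and each Stolz angle $S$ at $\zeta$, we have $A_S(t)\geq\psi(t)$ for all large $t$, and almost every value in $\D$ is taken only finitely often in $S$.
\end{theorem}

By taking $(t_k)$ sparse we see that, for a positive continuous function $\psi$, the condition $\limsup A_S/\psi>0$ guarantees Baernstein's conclusion almost everywhere if and only if $\liminf\psi(t)/\sqrt t>0$. Likewise, the condition that $A_S\geq\psi$ for all large $t$, with $\psi$ increasing, guarantees Collingwood's conclusion if and only if the integral in (b) diverges. For lower bounds of this second kind in Baernstein's problem we leave a small gap: $\sqrt{t/\log t}$ suffices, and $c\sqrt t/\log^2t$ does not.

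If the omitted set of positive capacity were the same for all $\zeta$, its Green function would yield nontangential limits (see the last section of \cite{Iv}). The difficulty is that the set moves with $\zeta$, and there is no Fubini theorem for capacity. We follow the decreasing compact sets of values not yet taken as the vertex is approached. Their Robin constants have summable increments, but this gives no uniform control of their Green functions. We therefore remove from the equilibrium measure the mass $\tau$ that is nearest to the point of evaluation. The resulting potential changes by $O(\tau+\delta/\tau)$, uniformly on $\C$, when the Robin constant increases by $\delta$. Schottky's theorem shows that the removal costs only $O(\tau)$ at each scale. Over $t$ scales the total is of order $\tau t+1/\tau$, which explains the square root.

After some preliminaries, Theorems \ref{cap}--\ref{sharp} are proved in Sections 3--5. Section 6 gives an application in which the hypothesis involves only the zeros of $f$. In the last section we show that the omitted set has Hausdorff dimension zero unless $A_S(t)=O(\log^2t)$.

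\section{Preliminary lemmas}

We may assume that $f$ is nonconstant. Let $g(z)=f(e^{2\pi iz})$, where $z=x+iy$ and $y>0$. Given a positive integer $H$, we define
\[
\Gamma(\xi)=\{z:H|x-\xi|<y<1/H\},\qquad K(\xi)=\overline{\D}\setminus g(\Gamma(\xi))\qquad(\xi\in\mathbb{R}).
\]
Any Stolz angle at $e^{2\pi i\xi}$ contains the image of $\Gamma(\xi)$ when $H$ is large, and replacing $f$ by $1/f$ does not change $A_S$. To prove Theorem \ref{cap} (or \ref{area}) it is therefore enough to fix $H$ and verify condition (i) for almost every $\xi\in[0,1)$ such that the compact set $K(\xi)$ has positive capacity (or area). Positive constants $c,C$ may depend on $H$ and on other parameters that have been fixed.

A dyadic interval $I=[j2^{-n},(j+1)2^{-n})$ has generation $n$, length $|I|$, centre $x_I$ and parent $\widehat I$. The one of generation $n$ containing $\xi$ is $I_n(\xi)$, and $5I$ is the union of $I$ and the four nearest intervals of its generation. Let
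\begin{align*}
\Gamma_I&=\{z:H(|x-x_I|+3|I|)<y<1/H\},\qquad K_I=\overline{\D}\setminus g(\Gamma_I),\\
Q_I&=\{z:|x-x_I|<\tfrac32|I|,\ 8H|I|<y<32H|I|\}.
\end{align*}
By the triangle inequality,
\begin{equation}\label{nest}
K(\xi)\subset K_I\quad(\xi\in I),\qquad K_J\subset K_{\widehat I}\quad(J\subset5I,\ |J|\leq|I|).
\end{equation}
We call $I$ and $J$ \textit{neighbours} if $Q_I\cap Q_J\neq\emptyset$. If also $|J|\leq|I|$, then $|J|\geq|I|/2$ and $J\subset5I$. We fix $n_0\geq2$ with $2^{n_0}\geq40H^2$. When $I$ has generation at least $n_0$, the box $Q_I$ lies in $\Gamma_I$, at distance at least $c|I|$ from $\partial\Gamma_I$. In each $Q_I$ we choose a point $z_I$ that is not a pole of $g$.

Choose nonnegative functions $\theta\in C_c^\infty(-\frac32,\frac32)$ and $\vartheta\in C_c^\infty(1,4)$ such that $\theta>0$ on $[-1,1]$, $\sum_{j\in\mathbb{Z}}\theta(x-j)=1$ and $\sum_{n\in\mathbb{Z}}\vartheta(2^ny)=1$. The functions
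\[
\chi_I(z)=\theta\Big(\frac{x-x_I}{|I|}\Big)\vartheta\Big(\frac{y}{8H|I|}\Big)
\]
form a partition of unity subordinate to the boxes $Q_I$. We write
\[
\langle u\rangle_I=\frac1{|I|}\int y\,\chi_I\,u\,d\lambda_2,\qquad\alpha_I=\langle(g^{\#})^2\rangle_I,\qquad\alpha_n(\xi)=\alpha_{I_n(\xi)}.
\]
The first lemma allows us to pass from one narrow cone to all Stolz angles.

\begin{lemma}\label{aper}
For almost every $\xi$ such that $K(\xi)$ has at least three points, and each Stolz angle $S$ at $e^{2\pi i\xi}$,
\[
A_S(t)=O\Big(1+\sum_{n_0\leq n\leq2t}\alpha_n(\xi)\Big)\qquad(t\to\infty).
\]
\end{lemma}

\begin{proof}
For such $\xi$, Montel's theorem shows that $yg^{\#}$ is bounded on $\Gamma'(\xi)=\{2H|x-\xi|<y<1/(2H)\}$. The set $E_j$ of points where this bound is at most $j$ is closed. At a density point of $E_j$, the tip of any cone is covered by the sets $\Gamma'(\xi')$ with $\xi'\in E_j$. We may thus assume that $yg^{\#}$ is bounded on every truncated cone with vertex $\xi$.

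Suppose that random variables $X_n$ with values in $[0,1]$ are adapted to a filtration $(\mathcal F_n)$. Since $e^{-x}\leq1-x/2$ on $[0,1]$, the sequence $\exp\sum_{n=1}^N(\frac12\mathbb{E}[X_n|\mathcal F_{n-1}]-X_n)$ is a positive supermartingale, and so is almost surely bounded. (This is a form of L\'evy's extension of the Borel--Cantelli lemma.) Applying this $m$ times, we obtain
\begin{equation}\label{levy}
\sum_{n=m}^N\mathbb{E}[X_n|\mathcal F_{n-m}]\leq2^m\sum_{n=0}^NX_n+O(1)\quad\text{almost surely.}
\end{equation}
For an interval $J$, let $b_J$ be the integral of $(g^{\#})^2$ over $J\times[64H|J|,128H|J|)$. We use (\ref{levy}) both for the dyadic intervals and for their translates by $1/3$. In each case $X_n(\xi)=\min\{1,b_{J_n(\xi)}\}$, where $J_n(\xi)$ is the interval of the system that contains $\xi$ and has length $2^{-n}$. The corresponding rectangles are disjoint and lie in the cone $\{64H|x-\xi|<y\}$, on which $\sum_{I\ni\xi}\chi_I\geq c$. Hence the right hand side of (\ref{levy}) is $O(1+\sum_{n=n_0}^N\alpha_n(\xi))$.

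The $n$th term on the left is the average of $\min\{1,b_J\}$ over the $2^m$ intervals $J\subset J_{n-m}(\xi)$ of length $2^{-n}$. These numbers $b_J$ are bounded independently of $n$, by the first paragraph, so the truncation affects them by at most a constant factor. The endpoints of generation $n-m$ in the two systems are at least $2^{m-n}/3$ apart, so one of the two intervals $J_{n-m}(\xi)$ contains $\{x:|x-\xi|<2^{m-n}/6\}$. If $m$ is large, the rectangles involved on the left therefore cover the tip of any given cone at $\xi$, down to height $64H2^{-N}$. Since $|e^{2\pi iz}|<1-e^{-t}$ implies that $2\pi y>e^{-t}$, it remains to take $N=\lfloor2t\rfloor$.
\end{proof}

By a \textit{tree with top} $I_0$ we mean a finite family $\mathcal T$ of dyadic subintervals of $I_0$ such that $I_0\in\mathcal T$, and $\widehat I\in\mathcal T$ whenever $I\in\mathcal T\setminus\{I_0\}$.

\begin{lemma}\label{tree}
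Let $\mathcal T$ be a tree with top $I_0$, and let $v_I\in C^2(Q_I)$ satisfy $|v_I|\leq M$ for each $I\in\mathcal T$. Suppose that $|v_I-v_J|\leq e_I$ on $Q_I\cap Q_J$ whenever $I,J\in\mathcal T$ and $|J|\leq|I|$. Then, with $C$ depending only on $H$,
\[
\Big|\sum_{I\in\mathcal T}|I|\langle\Delta v_I\rangle_I\Big|\leq C\Big(M|I_0|+\sum_{I\in\mathcal T}|I|e_I\Big).
\]
\end{lemma}

\begin{proof}
The sum on the left equals $\int\sum_{J\in\mathcal T}v_J\Delta(y\chi_J)\,d\lambda_2$. We have $|\Delta(y\chi_J)|\leq C/|J|$, and the sum of $\Delta(y\chi_J)$ over all dyadic intervals is $\Delta y=0$. Call $I\in\mathcal T$ \textit{exposed} if it has a neighbour outside $\mathcal T$. Given $z$, let $I$ be a longest member of $\mathcal T$ with $z\in Q_I$. If $I$ is not exposed, we may replace each $v_J$ by $v_J-v_I$, so the integrand has modulus at most $Ce_I/|I|$ at $z$. In any case its modulus is at most $CM/|I|$. Since $\lambda_2(Q_I)\leq C|I|^2$, it suffices to show that the exposed intervals have total length at most $C|I_0|$.

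Let $I\in\mathcal T$ have a neighbour $J\notin\mathcal T$. If $J\not\subset I_0$, put $R=I_0$. Otherwise let $R$ be the largest dyadic interval such that $J\subset R\subset I_0$ and $R\notin\mathcal T$. In both cases $|I|\leq2|R|$, and $I\cup J$ meets both $R$ and its complement. Thus $I$ lies within distance $C|I|$ of an endpoint of $R$. The intervals $I$ associated with a given $R$ therefore have total length at most $C|R|$, and the intervals $R\neq I_0$ are disjoint.
\end{proof}

For $a\in\overline{\D}$ we define
\[
u_a=\log\frac{\sqrt{2(1+|g|^2)}}{|g-a|}\geq0.
\]
This function is smooth wherever $g\neq a$, including at the poles of $g$, and there $\Delta u_a=2(g^{\#})^2$. Also, uniformly in $z$,
\begin{equation}\label{tail}
\lambda_2(\{a\in\overline{\D}:u_a(z)>s\})\leq Ce^{-2s}\qquad(s>0).
\end{equation}

If $I$ has generation at least $n_0$, and $\Phi$ is holomorphic on $\Gamma_I$ and omits $0$ and $1$, then the theorems of Schottky and Landau (see Chapter 1 of \cite{Ahl}) give, for $z,z'\in Q_I$,
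\begin{gather}
\log^+|\Phi(z)|\leq C(1+\log^+|\Phi(z')|),\label{sch}\\
y|\Phi'(z)|\leq C(1+|\Phi(z)|)\log(2+|\Phi(z)|).\label{lan}
\end{gather}

\begin{lemma}\label{ratio}
Let $I$ have generation at least $n_0$, and suppose that $K_I$ has capacity at least $e^{-M}$. There is a constant $C$, depending only on $H$ and $M$, such that, for $a,b\in K_I$ and $z\in Q_I$,
\[
\log^+\Big|\frac{g(z)-b}{g(z)-a}\Big|\leq C\Big(1+\log^+\Big|\frac{g(z_I)-b}{g(z_I)-a}\Big|\Big)\quad\text{and}\quad u_a(z)\leq C(1+u_a(z_I)).
\]
\end{lemma}

\begin{proof}
For some $\delta>0$ depending only on $M$, no two closed discs of radius $\delta$ cover $K_I$. Given $a\neq b$, we choose $p\in K_I$ at distance greater than $\delta$ from both, and apply (\ref{sch}) to $(g-b)(p-a)/((g-a)(p-b))$. This gives the first inequality. For the second we choose $b$ with $|a-b|>\delta$, and note that $u_a-\log^+|(g-b)/(g-a)|=\min\{u_a,u_b\}$ is then bounded in terms of $\delta$.
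\end{proof}

\section{Proof of Theorem \protect\ref{cap}}

If a compact set $K\subset\C$ has positive capacity $e^{-\gamma(K)}$, we denote its equilibrium measure by $\mu_K$ and its Green function by
\[
G_K(w)=\gamma(K)+\int\log|w-a|\,d\mu_K(a)\geq0\qquad(w\in\C).
\]
(See \cite{Ran}. We put $\gamma(K)=\infty$ if $K$ has zero capacity.) The mean value of $G_K$ over $\partial D(w,r)$ is
\[
G_K(w;r)=\gamma(K)+\int\log\max\{|w-a|,r\}\,d\mu_K(a).
\]
The following estimate is the key to the proof. It makes no assumption about the geometry of the sets.

\begin{lemma}\label{green}
Let $K'\subset K$ be compact sets of positive capacity, and let $\delta=\gamma(K')-\gamma(K)$. If $\mu_K(\overline{D(w,r)})=m>0$, then
\[
0\leq G_{K'}(w;r)-G_K(w;r)\leq C\Big(\sqrt\delta+\frac\delta m\Big),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
When a compact set is approximated from outside, the Robin constants converge and the equilibrium measures converge weakly. We may therefore assume that $K$ and $K'$ are finite unions of disjoint, smoothly bounded, closed domains. (The limit yields the estimate for every radius larger than $r$, and the means are continuous in $r$.) We may also assume that $w=0$ and $r=1$.

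Let $u=G_{K'}-G_K\geq0$. For a locally Lipschitz function $\phi$ we write $\overline\phi$ for its mean over $\T$, and $\mathcal D(\phi)=\frac1{2\pi}\int_{\C}|\nabla\phi|^2d\lambda_2$. Then $\mathcal D(u)$ is the logarithmic energy of $\mu_{K'}-\mu_K$, namely $\gamma(K')-2\gamma(K)+\gamma(K)=\delta$. We have to estimate $\overline u$, which we may suppose is positive.

Let $L=\max_{|w|=2}G_K$ and $\nu=m^{-1}\mu_K|_{\overline{\D}}$. Since $G_K\geq0$, its Riesz decomposition on $D(0,2)$ shows that
\[
m\int\log\frac{|4-\overline aw|}{2|w-a|}\,d\nu(a)\leq L\qquad(|w|<2).
\]
On putting $w=0$ we get $L\geq m\log2$, and on integrating with respect to $\nu$ we see that $\nu$ has logarithmic energy at most $L/m$.

Now put $s=\overline u/L$ and $\phi=\min\{u,sG_K\}$. Let $\Omega$ be the component of $(\C\cup\{\infty\})\setminus K$ that contains $\infty$. The function $\phi$ is continuous and vanishes off $\Omega$. It is superharmonic on $\Omega$, and harmonic on $\Omega\setminus\{u=sG_K\}$, and $\phi(\infty)=u(\infty)=\delta$. Thus $\phi$ is the Green potential in $\Omega$ of a measure $\sigma$ carried by $\{u=sG_K\}$, whence
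\begin{equation}\label{en}
\mathcal D(\phi)=\int\phi\,d\sigma=s\int G_K\,d\sigma=s\phi(\infty)=s\delta.
\end{equation}
Let $\omega$ be normalized arc length on $\T$. Its logarithmic potential vanishes on $\overline{\D}$, so $\omega-\nu$ has the same energy as $\nu$. Since $\phi=0$ on $K$, the Cauchy--Schwarz inequality for the Dirichlet integral gives
\begin{equation}\label{mean}
\overline\phi=\int\phi\,d(\omega-\nu)\leq\sqrt{s\delta L/m}.
\end{equation}

For any locally Lipschitz function $v$, integration along circles and radii shows that
\[
\int_2^3\max_{|w|=\rho}|v(w)-\overline v|^2\,d\rho\leq C\mathcal D(v).
\]
Hence, by (\ref{en}), there is a circle $\{|w|=\rho\}$ with $2<\rho<3$ on which both $|u-\overline u|\leq C\sqrt\delta$ and $|\phi-\overline\phi|\leq C\sqrt{s\delta}$. By the maximum principle it contains a point $w_0$ where $G_K\geq L$, that is, where $sG_K\geq\overline u$. Using (\ref{mean}) and the inequality $L\geq m\log2$, we obtain
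\[
\overline u-C\sqrt\delta\leq\phi(w_0)\leq C\sqrt{s\delta L/m}=C\sqrt{\overline u\,\delta/m},
\]
and the lemma follows.
\end{proof}

For $0<\tau\leq1/2$ we define
\[
G_{K,\tau}(w)=\min_{r>0}\{G_K(w;r)-\tau\log r\}.
\]
This Legendre transform of the circular means was used by Kiselman \cite{Kis} to attenuate the singularities of plurisubharmonic functions. It has the alternative description
\begin{equation}\label{dual}
G_{K,\tau}(w)=\gamma(K)+\max\Big\{\int\log|w-a|\,d\nu(a):0\leq\nu\leq\mu_K,\ \nu(K)=1-\tau\Big\}.
\end{equation}
Indeed, for any such $\nu$ and any $r>0$,
\[
\int\log|w-a|\,d\nu(a)\leq\int\log\max\{|w-a|,r\}\,d\mu_K(a)-\tau\log r.
\]
Equality holds if $\nu$ is carried by $\{a:|w-a|\geq r\}$ and $\mu_K-\nu$ is carried by $\overline{D(w,r)}$. Such a pair $(\nu,r)$ exists because $\mu_K$ has no atoms, and we call it \textit{extremal} for $w$. For an extremal pair we have $\mu_K(\overline{D(w,r)})\geq\tau$. Since $2\sqrt\delta\leq\tau+\delta/\tau$, Lemma \ref{green} yields
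\begin{equation}\label{stab}
0\leq G_{K',\tau}-G_{K,\tau}\leq C\Big(\tau+\frac{\gamma(K')-\gamma(K)}{\tau}\Big)\quad\text{on }\C\qquad(K'\subset K).
\end{equation}

\bigskip
\begin{proof}[Proof of Theorem \protect\ref{cap}]
We fix $M\geq1$ and consider the points $\xi$ for which $\gamma(K(\xi))\leq M$. An interval $I$ of generation at least $n_0$ will be called \textit{good} if $\gamma(K_I)\leq M$. By (\ref{nest}), $I_n(\xi)$ is good for each such $\xi$ and each $n\geq n_0$, and the ancestors of generation at least $n_0$ of a good interval are good. For every $I$ we put
\[
\gamma_I=\min\{M,\gamma(K_I)\}\in[0,M],\qquad d_I=\sum_{J\subset5I,\ |J|=|I|/2}(\gamma_J-\gamma_{\widehat I}).
\]
The ten terms of this sum are nonnegative, and $d_I\leq10M$. Let $\overline\gamma_n=\int_0^1\gamma_{I_n(\xi)}\,d\xi$. By periodicity, the sum of $|I|d_I$ over the intervals of generation $n$ in $[0,1)$ equals $10(\overline\gamma_{n+1}-\overline\gamma_{n-1})$. Hence
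\begin{equation}\label{tele}
\sum_{I\subset[0,1),\ |I|\leq2^{-n_0}}|I|d_I\leq20M.
\end{equation}

Let $0<\tau\leq1/2$. The constants below will not depend on $\tau$. For a good interval $I$, let $(\nu_I,r_I)$ be extremal for the set $K_I$ and the point $g(z_I)$, and define
\[
v_I=\int u_a\,d\nu_I(a)-\gamma_I\quad\text{on }Q_I.
\]
Since $g$ omits $K_I$ on $\Gamma_I$, this function is smooth, and $\Delta v_I=2(1-\tau)(g^{\#})^2\geq(g^{\#})^2$. Let $V=\log\sqrt{2(1+|g|^2)}$. We have $G_{K_I}(w)\geq\log^+|w|$, because $K_I\subset\overline{\D}$, and so
\[
-M\leq v_I\leq V-G_{K_I}\circ g\leq\log2.
\]
We claim that, apart from at the poles of $g$,
\begin{equation}\label{approx}
0\leq v_I-(1-\tau)V+G_{K_I,\tau}\circ g\leq C\tau\quad\text{on }Q_I.
\end{equation}
To see this, let $(\nu,r)$ be extremal for $g(z)$. By (\ref{dual}), the middle expression at $z$ equals $\int\log|g(z)-a|\,d(\nu-\nu_I)(a)$ and is nonnegative. The positive part of $\nu-\nu_I$ is at most $\mu_{K_I}-\nu_I$. It therefore has mass at most $\tau$, and is carried by points $b$ with $|g(z_I)-b|\leq r_I$. The negative part has the same mass and is at most $\nu_I$, so it is carried by points $a$ with $|g(z_I)-a|\geq r_I$. For any such $a$ and $b$, Lemma \ref{ratio} gives $\log|g(z)-b|-\log|g(z)-a|\leq C$. This proves (\ref{approx}).

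Suppose that $I$ and $J$ are good neighbours and $|J|\leq|I|$. By (\ref{nest}), both $K_I$ and $K_J$ lie in $K_{\widehat I}$, and their Robin constants exceed $\gamma(K_{\widehat I})$ by at most $d_I$. It follows from (\ref{stab}) and (\ref{approx}) that $|v_I-v_J|\leq C(\tau+d_I/\tau)$ on $Q_I\cap Q_J$. Lemma \ref{tree} now shows that, for any tree $\mathcal T$ of good intervals with top $I_0$,
\begin{equation}\label{main}
\sum_{I\in\mathcal T}|I|\alpha_I\leq C|I_0|+C\sum_{I\in\mathcal T}|I|\Big(\tau+\frac{d_I}\tau\Big)\qquad(0<\tau\leq1/2).
\end{equation}

It remains to choose $\tau$, which we do by a stopping time argument. Let $T=2^k\geq n_0$, and let $\mathcal G$ be the family of good intervals in $[0,1)$ with generation in $[T,2T)$. We define
\[
B_k(\xi)=\sum_{\xi\in I\in\mathcal G}\alpha_I,\qquad W(\xi)=1+T\sum_{\xi\in I\in\mathcal G}d_I,\qquad W_I=1+T\sum_{I\subset J\in\mathcal G}d_J.
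\]
Fix $R\in\mathcal G$ and $j\geq0$. The intervals $I\in\mathcal G$ that satisfy $I\subset R$ and $4^j\leq W_I<4^{j+1}$ split into trees with disjoint tops, and $W\geq4^j$ on these tops. For one such tree $\mathcal T$, with top $I_0$,
\[
\sum_{I\in\mathcal T}|I|\leq T|I_0|,\qquad\sum_{I\in\mathcal T}|I|d_I\leq\min\{4^{j+1}/T,\,10MT\}\,|I_0|.
\]
If we take $\tau=\min\{2^j/T,1/2\}$, then the right hand side of (\ref{main}) is at most $C2^j|I_0|$. Summing over the trees, and then over $j$, we obtain
\[
\sum_{I\in\mathcal G,\ I\subset R}|I|\alpha_I\leq C\sum_{j\geq0}2^j\lambda_1(R\cap\{W\geq4^j\})\leq C\int_R\sqrt W\,d\lambda_1.
\]
As in Garsia's inequality for increasing processes \cite{Gar}, it follows that
\[
\int_0^1B_k^2\,d\lambda_1\leq2\sum_{R\in\mathcal G}\alpha_R\sum_{I\in\mathcal G,\ I\subset R}|I|\alpha_I\leq C\int_0^1B_k\sqrt W\,d\lambda_1.
\]
Therefore
\[
2^{-k}\int_0^1B_k^2\,d\lambda_1\leq C2^{-k}\int_0^1W\,d\lambda_1=C2^{-k}+C\sum_{I\in\mathcal G}|I|d_I.
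\]
In view of (\ref{tele}), the sequence $(2^{-k/2}B_k(\xi))$ is square summable for almost every $\xi$. The same is then true of $(2^{-k/2}\sum_{j\leq k}B_j(\xi))$, which is its convolution with a geometric sequence. If $\gamma(K(\xi))\leq M$, then $B_j(\xi)=\sum_{2^j\leq n<2^{j+1}}\alpha_n(\xi)$. By Lemma \ref{aper}, for almost every such $\xi$ we thus have $\sum_k2^{-k}A_S(2^k)^2<\infty$ for each Stolz angle $S$ at $e^{2\pi i\xi}$. Since $A_S$ is increasing, this gives both assertions in (i). Finally, we let $M\to\infty$ through the integers.
\end{proof}

\section{Proof of Theorem \protect\ref{area}}

Here Fubini's theorem allows us to work with a single omitted value. The resulting criterion resembles Spitzer's test \cite{Spi} for the approach of planar Brownian motion to a point, which underlies Theorem B.

\bigskip
\begin{proof}[Proof of Theorem \protect\ref{area}]
By Lemma \ref{aper} it is enough to show that $\sum_{n\geq n_0}\alpha_n(\xi)/\log n<\infty$ for almost every $\xi\in[0,1)$ such that $\lambda_2(K(\xi))>0$. Suppose that the series diverges on a set of such points that has positive measure. By (\ref{tail}), the Borel--Cantelli lemma and Tonelli's theorem, for each $\xi$ the quantity
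\[
P(\xi,a)=\sup_{n\geq n_0}\frac{u_a(z_{I_n(\xi)})}{\log n}+\sum_{n\geq n_0}\frac{u_a(z_{I_n(\xi)})}{n\log^2n}
\]
is finite for almost every $a\in\overline{\D}$. The set $\{(\xi,a):a\in K(\xi)\}$ is closed. Hence Fubini's theorem provides a value $a$, a number $M$ and a set $E\subset[0,1)$ of positive measure on which the series diverges and
\[
a\in K(\xi),\qquad P(\xi,a)\leq M,\qquad\lambda_2(K(\xi))\geq1/M.
\]

For each interval $I$ of generation $n\geq n_0$ that meets $E$, we put $v_I=u_a/\log n$. The capacities of the sets $K_I$ are bounded away from $0$, so Lemma \ref{ratio} shows that the functions $v_I$ are uniformly bounded on their boxes $Q_I$. It also shows that they satisfy the hypothesis of Lemma \ref{tree} with
\[
e_I=C\,\frac{1+u_a(z_I)}{n\log^2n}.
\]
Any finite nested chain of these intervals contains a common point of $E$, so the sum of the numbers $e_I$ along the chain is at most $C$. Thus $\sum|I|e_I\leq C$. The intervals of generation at most $N$ form finitely many trees with tops of generation $n_0$. On applying Lemma \ref{tree} and letting $N\to\infty$, we get
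\[
\int_E\sum_{n\geq n_0}\frac{\alpha_n(\xi)}{\log n}\,d\xi\leq\frac12\sum_I|I|\langle\Delta v_I\rangle_I<\infty,
\]
which is a contradiction.
\end{proof}

\section{Proof of Theorem \protect\ref{sharp}}

Our examples are obtained by composing an automorphic function with the universal covering map of a punctured disc. Such covering maps were used by Aleksandrov, Anderson and Nicolau \cite{AAN} to construct inner functions with small hyperbolic derivative. Here the punctures also shield the nearby values.

\begin{lemma}\label{ex}
Let $(R_k)$, $(\ell_k)$ and $(t_k)$ be positive sequences, where $(R_k)$ is increasing and $R_k\geq k$. Let $P_k\subset\overline{\D}$ be finite sets, and let $N_k=\#P_1+\dots+\#P_k$. Let $\mu$ be a probability measure on $\overline{\D}$ whose support lies within distance $e^{-\ell_k}$ of $P_k$ for each $k$. Suppose that
\[
\sum_k\frac{R_k}{\ell_k}<\infty\quad\text{and}\quad\sum_k\frac{N_kR_k}{t_k}<\infty.
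\]
Then there is a holomorphic function $f$ on $\D$ such that, for almost every $\zeta$ and each Stolz angle $S$ at $\zeta$, we have $\liminf A_S(t_k)/R_k>0$, and $\mu$-almost every value is taken only finitely often in $S$.
\end{lemma}

\begin{proof}
Let $\varrho$ denote hyperbolic distance in $\D$, so that $\varrho(0,w)=\log\frac{1+|w|}{1-|w|}$. Let $F$ be a nonconstant meromorphic function on $\D$ that is invariant under a cocompact Fuchsian group, and let $Z$ be the set of its zeros, poles and critical points. We can arrange that the zeros are simple and $0\notin Z$. Choose $\kappa\in(0,1/4)$ so that the points of $Z\cup\{0\}$ are more than $4\kappa$ apart. After multiplying $F$ by a large constant, we may suppose that each component of $F^{-1}(D(0,2))$ lies within distance $\kappa$ of a zero and is mapped conformally onto $D(0,2)$. By cocompactness, $(1-|w|)F^{\#}(w)$ is bounded on $\D$, and bounded away from $0$ on $Y=\{w:\varrho(w,Z)\geq2\kappa\}$. For $a\in\overline{\D}\cup\{\infty\}$ the $a$-points of $F$ are uniformly separated from each other and from $0$, so
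\begin{equation}\label{count}
\sum_{F(p)=a,\ \varrho(0,p)\leq R}\log\frac1{|p|}\leq CR\qquad(R\geq1).
\end{equation}

We put $R_0=0$ and define the discrete set
\[
\Pi=F^{-1}(\{\infty\})\cup\bigcup_{k\geq1}\{p\in F^{-1}(P_k):\varrho(0,p)\geq R_{k-1}-1\}.
\]
Let $\varphi:\D\to\D\setminus\Pi$ be a universal covering map with $\varphi(0)=0$. Then $f=F\circ\varphi$ is holomorphic, and $(1-|z|)f^{\#}(z)$ is bounded. No nontangential limit of $\varphi$ can lie in $\D\setminus\Pi$, and each point of $\Pi$ is such a limit only on a null set. Hence $|\varphi|\to1$ nontangentially almost everywhere. Also, Schwarz's lemma, applied to a branch of $\varphi^{-1}$, gives
\begin{equation}\label{der}
(1-|z|)|\varphi'(z)|\geq c\,(1-|\varphi(z)|)\min\{1,\varrho(\varphi(z),\Pi)\}.
\end{equation}

We first consider the omitted values. Let $a$ belong to the support of $\mu$, and choose $a_k\in P_k$ with $|a-a_k|\leq e^{-\ell_k}$. Let $B$ be the Blaschke product whose zeros are the $a_k$-points $p$ of $F$ with $R_{k-1}-1\leq\varrho(0,p)\leq R_k+1$. These lie in $\Pi$, so $h=-\log|B\circ\varphi|$ is a nonnegative harmonic function on $\D$, and $h(0)\leq CR_k$ by (\ref{count}). Suppose that
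\begin{equation}\label{hit}
f(z)=a\quad\text{and}\quad R_{k-1}\leq\varrho(0,\varphi(z))\leq R_k.
\end{equation}
Then $\varphi(z)$ is within hyperbolic distance $Ce^{-\ell_k}$ of a zero of $B$, so $h(z)\geq\ell_k/2$ if $k$ is large. We now use the weak type $(1,1)$ inequality for the nontangential maximal function of $h$. It shows that the set of $\zeta$ whose Stolz angle, of any fixed shape, contains a solution of (\ref{hit}) has measure at most $CR_k/\ell_k$. For almost every $\zeta$ this therefore happens for only finitely many $k$. Since $|\varphi|\to1$ nontangentially, each Stolz angle at almost every $\zeta$ contains only finitely many $a$-points. Fubini's theorem now gives the second assertion of the lemma.

Next we show that $\varphi$ tends to $\T$ quickly enough. Let $k$ be large, let $U=\{w:\varrho(0,w)<R_k-2\}$, and now let $B$ be the Blaschke product with simple zeros at the points $p\in\Pi$ satisfying $\varrho(0,p)<R_k-1$. Then $|B(w)|\leq\min\{1,\varrho(w,\Pi)\}$ on $\overline U$. The function
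\[
h=\log|\varphi'|-\log|B\circ\varphi|+R_k+C
\]
is harmonic on $\D$. If $C$ is large enough, then (\ref{der}) shows that $h(z)\geq\log\frac1{1-|z|}$ on $\varphi^{-1}(\overline U)$, while $h(0)\leq CN_kR_k$ by (\ref{count}). Let $r_k=1-e^{-t_k}$, and let $\omega$ be the harmonic measure in $D(0,r_k)$ of the set
\[
\{z:|z|=r_k,\ \varrho(0,\varphi(z))\leq R_k/2\}.
\]
Since $\log(1/|\varphi|)$ is positive and superharmonic, $\omega\leq Ce^{R_k/2}\log(1/|\varphi|)$. Thus $\omega\leq Ce^{-R_k/2}$ on $D(0,r_k)\cap\varphi^{-1}(\partial U)$. The maximum principle on $D(0,r_k)\cap\varphi^{-1}(U)$ now yields
\[
\omega(0)\leq\frac{h(0)}{t_k}+Ce^{-R_k/2}\leq C\Big(\frac{N_kR_k}{t_k}+e^{-R_k/2}\Big).
\]
These bounds are summable. Hence, for almost every $\zeta$, we have $\varrho(0,\varphi(r_k\zeta))>R_k/2$ for all large $k$.

For such $\zeta$ and $k$, the image under $\varphi$ of the segment $[0,r_k\zeta]$ crosses each annulus $\{2j\leq\varrho(0,w)\leq2j+1\}$ with $2j+1\leq R_k/2$. It meets $Y$ in each of them, since the components of $\D\setminus Y$ have diameter less than $1$. We thus obtain at least $cR_k$ points of the segment, at mutual hyperbolic distances at least $1$, whose images lie in $Y$. Since $\varrho(Y,\Pi)\geq\kappa$, (\ref{der}) gives $(1-|z|)f^{\#}(z)\geq c$ at these points. Given $S$, we choose $\beta\in(0,1/2)$ so small that all but a bounded number of the hyperbolic discs of radius $\beta$ about them lie in $S\cap D(0,r_k)$. As $(1-|z|)f^{\#}(z)$ is bounded, a normal families argument shows that the integral of $(f^{\#})^2$ over each disc is at least $c(\beta)>0$. The discs are disjoint, so $\liminf A_S(t_k)/R_k>0$.
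\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{sharp}]
(a) We can choose $(R_k)$ as in Lemma \ref{ex} with $R_k=\sqrt{t_k}/k^2$ for all large $k$. Let $\ell_k=k^{4/3}R_k$, and let $m_k$ be the least integer such that $2^{m_k}>k^{4/3}\ell_k$. We form the symmetric Cantor set in $[0,1]$ whose $j$th stage consists of $2^j$ intervals of length $e^{-L_j}$, where
\[
L_j=j+\sum_{k:\,m_k\leq j}\ell_k.
\]
Its natural probability measure $\mu$ has logarithmic energy at most
\[
C\sum_j2^{-j}(1+L_j)\leq C+C\sum_k2^{-m_k}\ell_k<\infty,
\]
so Borel sets of positive $\mu$-measure have positive capacity. Let $P_k$ consist of the left endpoints of the intervals of stage $m_k$. Then $N_k\leq Ck^{2/3}\sqrt{t_k}$, and the terms of both series in Lemma \ref{ex} are $O(k^{-4/3})$. The lemma gives the result.

(b) Let $t_k=\exp(2^k)$. The hypothesis implies that $\sum2^{-k}\psi(t_{k+1})<\infty$. Hence there is an increasing sequence $(R_k)$ such that $R_k\geq k$, $\sum2^{-k}R_k<\infty$ and $R_k/\psi(t_{k+1})\to\infty$. Let $\ell_k=2^{k-2}$, let $\mu$ be normalized area measure on $\overline{\D}$, and let $P_k$ be an $e^{-\ell_k}$-net of $\overline{\D}$ with at most $C\sqrt{t_k}$ points. Lemma \ref{ex} applies, and $A_S(t)\geq A_S(t_k)\geq\psi(t_{k+1})\geq\psi(t)$ when $t_k\leq t\leq t_{k+1}$ and $k$ is large.
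\end{proof}

\section{Application to functions with many zeros}

Let $n_S(t)$ be the number of zeros of $f$ in $S\cap\{|z|<1-e^{-t}\}$. The next result says that a function which takes one value often enough in Stolz angles must take nearly every value there. For example, $\log t$ zeros suffice for Collingwood's conclusion, and $\sqrt t$ zeros for Baernstein's.

\begin{corollary}\label{zeros}
Let $f$ be a nonconstant meromorphic function on $\D$, and let $\psi$ be positive and increasing. Let $E$ be the set of points of $\T$ at which some Stolz angle $S$ satisfies $n_S(t)\geq\psi(t)$ for all large $t$.\newline
(a) If $\int_1^\infty(\psi(t)/t)^2dt=\infty$, then condition (ii) of Theorem \ref{cap} holds almost everywhere on $E$.\newline
(b) If $\int_2^\infty\psi(t)(t\log^2t)^{-1}dt=\infty$, then condition (ii) of Theorem \ref{area} holds almost everywhere on $E$.
\end{corollary}

\begin{proof}
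Let $S(\zeta)$ denote the rotations of a fixed Stolz angle of opening $2\pi/3$. If (a) or (b) fails, then the corresponding theorem gives a compact set $E_0\subset E$ of positive measure on which the integral in its condition (i), with $S=S(\zeta)$, is bounded. We choose a compact set $E_1\subset E_0$ of positive measure on which $E_0$ has density $1$ uniformly. Let $\Omega$ be the union, over $\zeta\in E_1$, of the interiors of the convex hulls of $D(0,1/2)\cup\{\zeta\}$. Each $z\in\Omega$ close to $\T$ lies in $S(\zeta)$ for a set of $\zeta\in E_0$ of measure at least $c(1-|z|)$.

Let $\Psi:\D\to\Omega$ be conformal, with $\Psi(0)=0$, and let $r=1-e^{-t}$. Since $|\Psi(w)|\leq|w|$, the Ahlfors--Shimizu characteristic of $f\circ\Psi$ satisfies
\[
T(r,f\circ\Psi)\leq\frac1\pi\int_{\Omega\cap D(0,r)}\log\frac1{|z|}\,(f^{\#})^2d\lambda_2\leq C+C\int_{E_0}A_{S(\zeta)}(t)\,d\lambda_1(\zeta).
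\]
The Jordan curve $\partial\Omega$ is rectifiable, so $\Psi^{-1}(E_1)$ has positive measure, and $\Psi$ has a finite nonzero angular derivative at almost every point $\eta$ of this set (see Chapter VI of \cite{GM}). For such $\eta$, the map $\Psi^{-1}$ carries the tip of any Stolz angle at $\Psi(\eta)$ into a Stolz angle at $\eta$, and changes distances to $\T$ there by at most a constant factor. Hence, for all $\eta$ in some set of positive measure and all $t\geq C$, a Stolz angle of fixed shape at $\eta$ contains at least $\psi(t-C)-C$ zeros $w$ of $f\circ\Psi$ with $0<|w|<1-2e^{-t}$. Each such zero is counted for a set of $\eta$ of measure at most $C(1-|w|)\leq C\log(r/|w|)$. On integrating with respect to $\eta$ and using the first main theorem, we obtain
\[
\psi(t-C)\leq C+C\int_{E_0}A_{S(\zeta)}(t)\,d\lambda_1(\zeta).
\]
By the choice of $E_0$, Tonelli's theorem and, in case (a), the Cauchy--Schwarz inequality, this contradicts the hypothesis on $\psi$.
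\end{proof}

\section{Hausdorff dimension of the omitted set}

There is a wide gap between the thresholds $\log t$ and $\sqrt t$. Our last result shows that the omitted set is already very small throughout most of it. The proof is an analogue of the upper bound for the time that Brownian motion takes to come within distance $\varepsilon$ of every point of a compact surface, which has order $\log^2(1/\varepsilon)$ (see \cite{DPRZ}). We do not address the sharpness of this result.

\begin{theorem}\label{dim}
Let $f$ be meromorphic on $\D$. At almost every $\zeta\in\T$, either\newline
(i) $A_S(t)=O(\log^2t)$ for each Stolz angle $S$ at $\zeta$, or\newline
(ii) $\C\setminus f(S)$ has Hausdorff dimension $0$ for each Stolz angle $S$ at $\zeta$.
\end{theorem}

\begin{proof}
As in Section 2, it is enough to verify (i) for almost every $\xi\in[0,1)$ such that $K(\xi)$ has positive dimension. Fix a positive integer $q$. For an integer $T\geq n_0$, let $\varepsilon=T^{-q}$, and let $\mathcal N_T$ be an $\varepsilon$-net of $\overline{\D}$ with at most $CT^{2q}$ points. For each $w\in\mathcal N_T$ we choose a smooth probability density $\rho_w\leq C\varepsilon^{-2}$ supported in $\D\cap D(w,\varepsilon)$. The function $v=\int u_a\,\rho_w(a)\,d\lambda_2(a)$ is smooth, and
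\[
0\leq v\leq C\log T,\qquad\Delta v=2(g^{\#})^2-2\pi\rho_w(g)|g'|^2,
\]
where the upper bound follows from (\ref{tail}). Let $\beta_I(w)=\langle\pi\rho_w(g)|g'|^2\rangle_I$. Considering only generations in $[n_0,T]$, we let $\mathcal G_w$ be the family of intervals $I\subset[0,1)$ such that $\sum_{J\supset I}\beta_J(w)\leq1$. Lemma \ref{tree}, with $v_I=v$ and $e_I=0$, gives
\[
\sum_{I\in\mathcal G_w,\ I\subset R}|I|\alpha_I\leq C_1|R|\log T\qquad(R\in\mathcal G_w).
\]
By the John--Nirenberg stopping argument, the set of $\xi$ where $\sum_{\xi\in I\in\mathcal G_w}\alpha_I>3jC_1\log T$ has measure at most $2^{-j}$. We take $j=\lceil(2q+2)\log_2T\rceil$ and sum over $w$ and $T$. The Borel--Cantelli lemma then shows that, for almost every $\xi$ and all large $T$,
\begin{equation}\label{imp}
\min_{w\in\mathcal N_T}\sum_{n=n_0}^T\beta_{I_n(\xi)}(w)\leq1\quad\text{implies}\quad\sum_{n=n_0}^T\alpha_n(\xi)\leq C\log^2T.
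\end{equation}

Now let $\xi$ have this property for every $q$, and suppose that $K(\xi)$ has dimension greater than $s>0$. We choose $q>1/s$, and allow constants to depend on $\xi$. By Frostman's lemma, $K(\xi)$ carries a probability measure $\mu$ that assigns mass at most $Cd^s$ to sets of diameter $d$. We claim that, when $T$ is large,
\begin{equation}\label{small}
\mu(D(g(z),2\varepsilon))\,|g'(z)|^2\leq C\varepsilon^{2+s}y^{-2}\qquad(z\in Q_{I_n(\xi)},\ n\geq n_0,\ g(z)\neq\infty).
\end{equation}
We may assume that the left hand side is positive. Let $a,b$ realize the diameter $\eta\varepsilon$ of $K(\xi)\cap\overline{D(g(z),2\varepsilon)}$, so that $0<\eta\leq4$. We choose $p\in K(\xi)$ at distance at least $c$ from both points, and put $\Phi=(g-a)(b-p)/((g-p)(b-a))$. Then $|\Phi(z)|\leq C/\eta$ and $|\Phi'(z)|\geq c|g'(z)|/(\eta\varepsilon)$, so (\ref{lan}) gives $y|g'(z)|\leq C\varepsilon\log(8/\eta)$. The mass in (\ref{small}) is at most $C(\eta\varepsilon)^s$, and $\eta^s\log^2(8/\eta)$ is bounded, so the claim follows.

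For $a\in K(\xi)$, let $w(a)$ be a nearest point of $\mathcal N_T$. By (\ref{small}),
\[
\int\sum_{n=n_0}^T\beta_{I_n(\xi)}(w(a))\,d\mu(a)\leq\frac C{\varepsilon^2}\sum_{n=n_0}^T\int_{Q_{I_n(\xi)}}\mu(D(g,2\varepsilon))|g'|^2d\lambda_2\leq CT^{1-qs}.
\]
Thus the hypothesis in (\ref{imp}) holds for all large $T$, and Lemma \ref{aper} completes the proof.
\end{proof}

\end{document}
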